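\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\om{\omega}
\newcommand\ri{\mathrm{i}}
\newcommand\wh{\widehat}

\begin{document}

\title[Remainders in eigenvalue asymptotics]{Exact smoothness of remainders in eigenvalue asymptotics for Sturm--Liouville operators with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We expand the Dirichlet and Neumann--Dirichlet spectra of a Sturm--Liouville operator with complex potential $q=\si'$ to any order in $\si$. For $\si\in W_2^\al(0,1)$, $\al\ge0$, the remainders of order $N$ are the sine coefficients of a function of Sobolev smoothness $\min\{N\al,\al+N-1\}$, and this exponent is best possible. More generally, for each $N\ge2$ we find all pairs of Besov spaces of positive smoothness between which the remainder acts.
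\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the eigenvalues of the expression $-y''+qy$ on $[0,1]$, where $q=\si'$ is the distributional derivative of a complex-valued function $\si\in L_2$. Following Savchuk and Shkalikov~\cite{SS0}, we understand this expression as
\[
 l_\si(y)=-(y^{[1]})'-\si y',\qquad y^{[1]}:=y'-\si y .
\]
Let $T_{\mathrm D}$ and $T_{\mathrm N}$ be the operators defined by $l_\si$ and the conditions $y(0)=y(1)=0$ and $y^{[1]}(0)=y(1)=0$ respectively. Their eigenvalues, repeated according to algebraic multiplicity, are written as $\la_n^2$ and $\mu_n^2$. The square roots are taken with argument in $(-\pi/2,\pi/2]$ and are ordered by real and then by imaginary part. We put $\xi_{2n}:=\la_n$ and $\xi_{2n-1}:=\mu_n$, and use the notation
\begin{gather*}
 s_n(f)=\int_0^1f(x)\sin\pi nx\,dx,\qquad c_n(f)=\int_0^1f(x)\cos\pi nx\,dx,\\
 (Rf)(x)=f(1-x),\qquad (Vf)(x)=(1-2x)f(x).
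\end{gather*}
The sequence $(\xi_n-\pi n/2)$ is square summable~\cite{SS1,HM}, so it consists of the sine coefficients of a unique function $\om_1\in L_2$. The accuracy of an asymptotic formula for the two spectra can therefore be measured by the smoothness of the function that generates its errors.

The closest earlier result is due to Hryniv and Mykytyuk~\cite{HM}. Put $\om_2:=\om_1-R\si$, and define $\om_3\in L_2$ by
\begin{equation}\label{eq:HM}
\begin{aligned}
 \la_n&=\pi n+s_{2n}(\si^-)-s_{2n}(\si)c_{2n}(V\si)+s_{2n}(\om_3),\\
 \mu_n&=\pi(n-\tfrac12)+s_{2n-1}(\si^+)-s_{2n-1}(\si)c_{2n-1}(V\si)+s_{2n-1}(\om_3),
\end{aligned}
\end{equation}
where $\si^\pm(x)=\pm\si(x)\mp\int_0^x\si^2+\int_0^{1-x}\si(x+t)\si(t)\,dt$. They proved that
\[
 \om_2\in W_2^{2\al},\qquad \om_3\in W_2^{\min\{3\al,1+\al\}}
 \qquad\text{if }\si\in W_2^\al,\ 0\le\al\le1 .
\]
Savchuk and Shkalikov~\cite{SS2} later extended the first inclusion to $\om_2\in W_2^{\min\{2\al,\al+1\}}$ for all $\al>0$, with bounds that are uniform on balls. For integer $\al$ that inclusion goes back to Marchenko~\cite{Ma}. The decay of the remainders for singular potentials was studied in~\cite{KM,SS1}, and expansions of any order for $q\in L_1$ were given in~\cite{VS}.

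We shall determine the exact smoothness of the remainders of all orders. Formula~\eqref{eq:Phi} below gives explicit continuous polynomials $\Phi_k:L_2\to L_2$, homogeneous of degree $k$, which generate the Taylor series of the $\xi_n$ at $\si=0$. The remainder $\om_N=\om_N(\si)\in L_2$ is defined by
\begin{equation}\label{eq:omega}
 \xi_n=\frac{\pi n}2+\sum_{k=1}^{N-1}s_n\bigl(\Phi_k(\si)\bigr)+s_n(\om_N),\qquad n\in\mathbb N .
\end{equation}
For $N\le3$ these are the functions introduced above. In the Sobolev scale our result is the following.

\begin{theorem}\label{thm:sob}
Let $\al\ge0$, $N\ge2$ and $\si\in W_2^\al$. Then
\[
 \om_N\in W_2^{\gamma_N},\qquad \gamma_N:=\min\{N\al,\ \al+N-1\}.
\]
None of the exponents $\gamma_N$ can be increased. In particular, \eqref{eq:HM} holds with $\om_3\in W_2^{3\al}$ for all $\al\in[0,1]$, and with $\om_3\in W_2^{\al+2}$ for $\al\ge1$.
\end{theorem}

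It is remarked in \cite[Section~4]{HM} that the bound $1+\al$ cannot be removed for an auxiliary cubic term used there. Theorem~\ref{thm:sob} shows that this obstruction does not pass to the eigenvalues.

The theorem is a special case of a criterion in Besov spaces. Let $\al,\be>0$ and $p,r,a,b\in[1,\infty]$, and put
\[
 X:=B^\al_{p,a},\qquad Y:=B^\be_{r,b}.
\]
We always assume that $X\subset L_2$, so that the operators are defined. This means that $\al>\frac1p-\frac12$, or that $\al=\frac1p-\frac12$ and $a\le2$. With primes denoting conjugate exponents, set
\[
 \kappa_N:=\al+N-1-\Bigl(\frac1p-\frac1r\Bigr)_+,\qquad
 \tau_N:=N\al-\Bigl(\frac1{r'}-\frac N{p'}\Bigr)_+ .
\]

\begin{theorem}\label{thm:main}
Let $N\ge2$. Then $\om_N(\si)\in Y$ for every $\si\in X$ if and only if the following three conditions hold.
\begin{itemize}
\item[(A)] $\be\le\kappa_N$. If $\be=\kappa_N$, then $b\ge a$. If $\be=\kappa_N$ and $\al=1/p$, then $a=1$.
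\item[(B)] $\be\le\tau_N$. If $\be=\tau_N$, then $b\ge a/N$.
\item[(C)] If $\al=\frac1p-\frac12$ and $\be=\frac N2-\frac1{r'}$, then $b=\infty$ for even $N$, and $b\ge a$ for odd $N$.
\end{itemize}
When they hold, $\om_N$ maps bounded subsets of $X$ to bounded subsets of $Y$. When one of them fails, the real-valued $\si$ with $\om_N(\si)\in Y$ form a set of first category among the real-valued elements of $X$.
\end{theorem}

Besides the gain in derivatives, there is thus a gain in integrability. For example, if $\si\in W_2^\al$ with $0<\al<\frac12$, then $\om_N$ lies in the H\"older--Zygmund class of order $N\al$. The criterion does not depend on our choice of the $\Phi_k$: no other polynomial of degree less than $N$ in $\si$ leaves a smoother remainder (Remark~\ref{rem:poly}). The proof also covers the classical spaces that lie outside the Besov scale.

\begin{theorem}\label{thm:int}
Let $N\ge2$. If $\si\in W_p^d$ with $d\in\mathbb N$ and $1\le p\le\infty$, then $\om_N\in W_p^{d+N-1}$. If $\si$ has bounded variation, then so does $\om_N^{(N-1)}$.
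\end{theorem}

Gains of smoothness of the same shape as $\gamma_N$ were found by Belti\c t\u a and Melin~\cite{BM} for the backscattering transform in odd dimensions $\ge3$, and limitations for the Born approximation by Mero\~no~\cite{Me}. From~\cite{HM} we take the idea of differentiating multilinear integrals over simplices. The passage to a Dirac-type system and the removal of its diagonal are known devices, see~\cite{GR}. In contrast to~\cite{HM}, we do not factorise $l_\si$. Instead we split $\si$, separately at each scale, into a rough and a smooth part, and keep only the rough part in the quasi-derivative.

The paper proceeds as follows. Section~\ref{sec:char} expands the characteristic functions, and Section~\ref{sec:zeros} their zeros. Upper and lower bounds for the $\Phi_k$ are obtained in Sections~\ref{sec:upper} and~\ref{sec:lower} and are combined in Section~\ref{sec:proof}. Section~\ref{sec:appl} gives a consequence for the inverse problem. The facts on Besov spaces that we need are listed in Appendix~\ref{sec:app}.

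All function spaces are taken on $(0,1)$, and $\|\cdot\|_p$ is the norm of $L_p$. Functions on $(0,1)$ are extended by zero in convolutions and in the transform
\[
 \wh f(\la):=\int_{\mathbb R}f(x)e^{-zx}\,dx,\qquad z:=2\ri\la .
\]
The sign $\lesssim$ denotes an inequality up to a constant factor. Finally, $M$ is a sufficiently large integer, $\Omega_r(F,h)$ is the $L_r$-modulus of smoothness of order $M$, and
\[
 \|f\|_{d,h}:=\sum_{l=0}^dh^l\|f^{(l)}\|_p,\qquad 0<h\le1 .
\]

\section{Expansion of the characteristic functions}\label{sec:char}

The equation $l_\si(y)=\la^2y$ is equivalent to the system
\begin{equation}\label{eq:sys}
 \frac d{dx}\binom y{y^{[1]}}=
 \begin{pmatrix}\si&1\\-\si^2-\la^2&-\si\end{pmatrix}\binom y{y^{[1]}} .
\end{equation}
Let $y(\cdot,\la)$ be the solution with $y(0)=1$ and $y^{[1]}(0)=\ri\la$. The numbers $\pm\mu_n$ and $\pm\la_n$ are the zeros, with multiplicities, of the characteristic functions
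\begin{equation}\label{eq:char}
 \frac{y(1,\la)+y(1,-\la)}2\qquad\text{and}\qquad\frac{y(1,\la)-y(1,-\la)}{2\ri\la},
\end{equation}
see \cite[Section~3]{HM}. Put $m(\la;\si):=e^{-\ri\la}y(1,\la)$. By successive approximations,
\[
 m(\la;t\si)=1+\sum_{k\ge1}t^km_k(\la;\si)
\]
is entire in $(\la,t)$, and $m_k$ is a homogeneous polynomial of degree $k$ in $\si$.

We shall express $m_k$ through an arbitrary splitting
\[
 \si=u+w,\qquad u\in L_2,\quad w\in W_1^1 .
\]
Put $U(x):=\int_0^xu^2$. We call $u,w',u^2$ \emph{primary factors} and $w,U$ \emph{secondary factors}. The factors $u,w',w$ have degree one, and $u^2,U$ have degree two. A \emph{monomial} is an expression
\begin{equation}\label{eq:mon}
 z^{-l}\,\Gamma\int_{\Pi_j}f_1(x_1)\cdots f_j(x_j)\,e^{-z\ell(x)}\,dx,
 \qquad \Pi_j:=\{0<x_1<\dots<x_j<1\},
\end{equation}
with the following properties:
\begin{itemize}
\item $\ell(x)=\ell_0\pm x_1\pm\dots\pm x_j$ with $\ell_0\in\mathbb Z$;
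\item each $f_i$ is a product of exactly one primary factor, any number of secondary factors, and a nonnegative integer power of the variable;
\item $\Gamma$ is a product, possibly empty, of values of secondary factors at $0$ and $1$;
\item the integer $l$ is at least the total number of occurrences of the factors $w',u^2,w,U$.
\end{itemize}
For $j=0$ the integral means $e^{-z\ell_0}$. The degree of a monomial is the sum of the degrees of its factors. A \emph{combination} will always be a finite linear combination whose form and coefficients do not depend on $u$ and $w$.

Combinations of monomials of a given degree are preserved by $z\mapsto-z$ and by $d/dz$. A product of monomials is a combination of monomials, with degrees adding, because $\Pi_j\times\Pi_{j'}$ splits into simplices according to the order of the variables.

\begin{lemma}\label{lem:mon}
The function $m_k$ is a combination of monomials of degree $k$. Moreover, for $\la\ne0$,
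\begin{equation}\label{eq:gron}
 |y(1,\la)-e^{\ri\la}|\le e^{|\operatorname{Im}\la|}(e^\eta-1),\qquad
 \eta:=\|u\|_1+\frac{\|u\|_2^2+\|w'\|_1+|w(0)|}{|\la|}.
\end{equation}
\end{lemma}

\begin{proof}
Put $g:=w'-u^2$. By \eqref{eq:sys}, the function $y_1:=y^{[1]}+wy$ satisfies
\[
 y'=uy+y_1,\qquad y_1'=(g-\la^2)y-uy_1 .
\]
Write $y=y_++y_-$ and $y_1=\ri\la(y_+-y_-)$. Then
\[
 y_\pm'=\pm\Bigl(\frac z2+\frac gz\Bigr)y_\pm+\Bigl(u\pm\frac gz\Bigr)y_\mp,
 \qquad y_+(0)=1+\frac{w(0)}z,\quad y_-(0)=-\frac{w(0)}z .
\]
Gronwall's inequality in the norm $|y_+|+|y_-|$ gives \eqref{eq:gron}.

Next put $G:=w-w(0)-U$ and $y_\pm=e^{\pm(zx/2+G/z)}v_\pm$. Then $v_\pm(0)=y_\pm(0)$ and
\begin{equation}\label{eq:v}
\begin{gathered}
 v_\pm'=\Bigl(u\pm\frac{w'-u^2}z\Bigr)e^{\mp(zx+2G/z)}v_\mp,\\
 m=e^{G(1)/z}v_+(1)+e^{-z-G(1)/z}v_-(1).
\end{gathered}
\end{equation}
We solve this system by iteration and expand all exponentials containing $G$. The result is an absolutely convergent series of monomials, with finitely many of each degree. Replacing $(u,w)$ by $(tu,tw)$ multiplies a monomial of degree $k$ by $t^k$, and the claim follows.
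\end{proof}

\begin{lemma}\label{lem:K}
We have $m_k=\wh K_k$, where $K_k:L_2\to L_2$ is a continuous homogeneous polynomial of degree $k$. If $\si=0$ on $(0,1-\delta)$, then $K_k$ is supported in $[0,\delta]$. Also,
\begin{equation}\label{eq:K12}
 K_1=R\si,\qquad K_2(x)=\int_0^{1-x}\si(x+t)\si(t)\,dt-\int_0^{1-x}\si^2(t)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Take $w=0$ and $\|\si\|_2=1$. Estimate \eqref{eq:gron} and Cauchy's inequality on $|t|=1$ give $|m_k(\la)|\lesssim|e^{-\ri\la}|e^{|\operatorname{Im}\la|}$ for $|\la|\ge1$, and hence for all $\la$. On the real line, monomials with $l\ge1$ are $O(1/|\la|)$ at infinity. A monomial with $l=0$ has no factors other than $u=\si$. It is bounded in $L_2(\mathbb R)$ by Plancherel's theorem in $x_1$ and Minkowski's inequality in the other variables. The Paley--Wiener theorem now gives $K_k\in L_2(0,1)$ with $\|K_k\|_2\lesssim1$.

If $\si=0$ on $(0,1-\delta)$, then $y=e^{\ri\la x}$ there, and the same argument on $(1-\delta,1)$ gives the statement on the support. Finally, \eqref{eq:v} yields $m_1=\int_0^1\si(x)e^{-z(1-x)}dx$ and
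\[
 m_2=\int_{\Pi_2}\si(x_1)\si(x_2)e^{-z(x_2-x_1)}dx-\int_0^1\si^2(x)\frac{1-e^{-z(1-x)}}z\,dx,
\]
which is \eqref{eq:K12}.
\end{proof}

\section{Expansion of the zeros}\label{sec:zeros}

Put $K:=\sum_{k\ge1}t^kK_k$ and $\check K(x):=K(-x)$. Working with formal power series in $t$ and with convolution powers, define
\begin{equation}\label{eq:Phi}
\begin{gathered}
 L:=\sum_{j\ge1}\frac{(-1)^{j-1}}j\bigl(K^{*j}-\check K^{*j}\bigr),\qquad
 Z=\sum_{k\ge1}t^kZ_k:=\sum_{j\ge1}\frac{x^{j-1}}{j!}L^{*j},\\
 \Phi_k(\si)(x):=\sum_{i\in\mathbb Z}Z_k(x+2i),\qquad 0<x<1 .
\end{gathered}
\end{equation}
Each $Z_k$ is an odd $L_2$-function supported in $[-k,k]$, and $\Phi_k:L_2\to L_2$ is a continuous homogeneous polynomial of degree $k$. Let
\[
 \theta(\la,t):=\frac1{2\ri}\bigl(\log m(-\la;t\si)-\log m(\la;t\si)\bigr).
\]
Then $\wh L=-2\ri\theta$, and therefore
\begin{equation}\label{eq:Lagr}
 \wh Z=-2\ri\sum_{j\ge1}\frac1{j!}\,\partial_\la^{j-1}\theta^j,\qquad
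 \wh Z_k(\pi n/2)=-2\ri\,s_n(\Phi_k).
\end{equation}
The first two coefficients give $\Phi_1=R\si$ and
\begin{align*}
 s_n(\Phi_2)&=s_n(K_2)-s_n(K_1)c_n(K_1)+2s_n(K_1)c_n(xK_1)\\
 &=s_n(K_2)-s_n(\si)c_n(V\si).
\end{align*}
Since $s_n(Rf)=(-1)^{n+1}s_n(f)$, it follows from \eqref{eq:K12} that \eqref{eq:omega} with $N=3$ is exactly \eqref{eq:HM}.

For $\si\in X$ and $h=2^{-\nu}$, $\nu\ge0$, we shall use the splitting
\begin{equation}\label{eq:split}
 w=\sum_{\mu\le\nu}\si_\mu,\qquad u=\sum_{\mu>\nu}\si_\mu,
\end{equation}
where $\si=\sum\si_\mu$ is the dyadic decomposition \eqref{eq:LP}. The next result reduces the study of the remainders to that of the individual $\Phi_k$.

\begin{proposition}\label{pro:tail}
Let $\delta:=\min\{\al,\frac12\}$. Then $|s_n(\om_N)|\lesssim n^{-N\delta}$ for every $N$, uniformly on bounded subsets of $X$. In particular, $\om_N$ is bounded in $C^d[0,1]$ on such subsets if $N\delta>d+1$.
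\end{proposition}

\begin{proof}
By \eqref{eq:LP} and \eqref{eq:conv}, the splitting \eqref{eq:split} satisfies $\|u\|_1+h\|w\|_{W_1^1}\lesssim h^\delta$ and $\|u\|_2\lesssim1$. For $|\la|\ge1$ choose $h$ comparable to $1/|\la|$. Then \eqref{eq:gron} holds for $t\si$ with
\[
 \eta\lesssim|t|\,|\la|^{-\delta}+|t|^2|\la|^{-1}.
\]
First let $t=1$. Apply Rouch\'e's theorem to \eqref{eq:char} on the circles $|\la|=\pi(2n+1)/4$ and $|\la-\pi n/2|=\frac12$. We obtain an $n_0$, uniform on bounded sets, such that $|\xi_n-\pi n/2|<\frac12$ for $n>n_0$ and $|\xi_n|\le\pi(2n_0+1)/4$ for $n\le n_0$. So only large $n$ need to be considered.

If $c>0$ is small enough, then $|m(\pm\la;t\si)-1|\le\frac1{10}$ for $|\la-\pi n/2|\le1$ and $|t|\le cn^\delta$. On this set $\theta$ is analytic and $|\theta|\le\frac12$. Write $\la=\pi n/2+\zeta$ with $|\zeta|\le1$. The equation $y(1,\la)=(-1)^ny(1,-\la)$ becomes $e^{2\ri\zeta}=e^{2\ri\theta}$, that is,
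\[
 \zeta=\theta(\pi n/2+\zeta,t).
\]
By Lagrange's theorem it has exactly one root $\zeta(t)$ in the unit disc, given by the uniformly convergent series $\sum_j\frac1{j!}\partial_\la^{j-1}\theta^j(\pi n/2,t)$. Thus $\zeta(t)=\sum_kt^ks_n(\Phi_k)$ by \eqref{eq:Lagr}, and Cauchy's inequality gives $|s_n(\Phi_k)|\le(cn^\delta)^{-k}$. For $n>n_0$ with $cn^\delta\ge2$ we have $\xi_n=\pi n/2+\zeta(1)$. Hence $|s_n(\om_N)|\le2(cn^\delta)^{-N}$.
\end{proof}

The lower bounds will use an exact formula for potentials supported near an endpoint.

\begin{lemma}\label{lem:edge}
Suppose that $k\delta<1$ and $\si=0$ on $(0,1-\delta)$. Then
\[
 \Phi_k(\si)=Q_k\cdot(R\si)^{*k}\quad\text{on }((k-1)\delta,1),\qquad
 Q_k(x):=\frac1{k!}\prod_{i=1}^{k-1}(x-i).
\]
\end{lemma}

\begin{proof}
All $K_i$ are supported in $[0,\delta]$. So $Z_k$ is supported in $[-k\delta,k\delta]$, and $\Phi_k=Z_k$ on $(0,1)$. Among the convolution products of the $K_i$ and $\check K_i$ of total degree $k$, only $K_1^{*k}$ can be nonzero to the right of $(k-1)\delta$. Its multiplier in $Z_k$ is the coefficient of $t^k$ in
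\[
 \sum_{j\ge1}\frac{x^{j-1}}{j!}\log^j(1+t)=\frac{(1+t)^x-1}x,
\]
which equals $Q_k(x)$.
\end{proof}

\section{Smoothness of the functions $\Phi_k$}\label{sec:upper}

Let $\ell(x)=\ell_0+\sum_{i=1}^j\ell_ix_i$ have arbitrary integer coefficients. For $f_i\in L_1$ define a distribution $T=T_\ell(f_1,\dots,f_j)$ on $(0,1)$ by
\[
 \langle T,\psi\rangle:=\int_{\Pi_j}f_1(x_1)\cdots f_j(x_j)\,\psi(\ell(x))\,dx,\qquad\psi\in C_0^\infty(0,1).
\]
If $\ell$ is constant, in particular if $j=0$, then $T=0$, because $\psi$ vanishes at the integers.

\begin{lemma}\label{lem:T}
The following estimates hold with constants independent of the $f_i$ and of $h\in(0,1]$.
\begin{itemize}
\item[(a)] If $1/\rho'\le\sum_{i\ge1:\,\ell_i\ne0}1/p_i'$, then $\|T\|_\rho\lesssim\prod\|f_i\|_{p_i}$. In particular, $\|T\|_p\lesssim\prod\|f_i\|_p$ for every $\ell$ and $p$.
\item[(b)] If $i\ge1$ and $\ell_i\ne0$, then $\|T'\|_p\lesssim\|f_i\|_{W_p^1}\prod_{i'\ne i}\|f_{i'}\|_p$.
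\item[(c)] For every integer $d\ge0$ we have $\|T\|_{d,h}\lesssim\prod\|f_i\|_{d,h}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Replace $\Pi_j$ by the cube. Then $|T|$ is dominated by a shifted convolution of dilates of the $|f_i|$ with $\ell_i\ne0$, multiplied by the $L_1$-norms of the other functions. After decreasing the $p_i$ if necessary, Young's inequality applies.

(b) Integration by parts in $x_i$ gives
\begin{equation}\label{eq:parts}
 \ell_iT'=T_\ell(f_1,\dots,f_i',\dots,f_j)+T_--T_+ ,
\end{equation}
where $T_\pm$ arises by setting $x_i=x_{i\pm1}$, with $x_0:=0$ and $x_{j+1}:=1$. Each $T_\pm$ is a distribution of the same kind in $j-1$ variables, again with integer coefficients. In it $f_i$ is either merged into the product $f_if_{i\pm1}$ or evaluated at an endpoint. Now use (a) and $\|f_i\|_\infty\le\|f_i\|_p+\|f_i'\|_p$.

(c) The case $d=0$ is (a). We have $\|T\|_{d,h}=\|T\|_p+h\|T'\|_{d-1,h}$. The induction step thus follows from \eqref{eq:parts} and the inequalities
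\[
 h\|f'\|_{d-1,h}\le\|f\|_{d,h},\quad h\|f\|_\infty\le\|f\|_{d,h},\quad
 h\|fg\|_{d-1,h}\lesssim\|f\|_{d,h}\|g\|_{d-1,h}.
\]
The last one comes from Leibniz's rule, since $h^{l+1}\|f^{(l)}\|_\infty\le\|f\|_{d,h}$ for $l<d$.
\end{proof}

We now transfer the monomials to the variable $x$. By Lemma~\ref{lem:mon} and \eqref{eq:Lagr}, $\wh Z_k$ is a combination of monomials of degree $k$. The monomial \eqref{eq:mon} equals $z^{-l}\wh{\mathfrak m}$, where $\mathfrak m$ is the image of the measure $\Gamma\prod f_i(x_i)\,dx$ under $\ell$. Let $J$ denote integration from $-\infty$. Then $Z_k$ is the same combination of the $J^l\mathfrak m$. Indeed, the two have equal derivatives of high order, and both vanish near $-\infty$.

An integer shift changes only $\ell_0$. Therefore $\Phi_k(\si)$ is a combination of functions $F=(J^l\mathfrak m)|_{(0,1)}$, which we call \emph{blocks} of degree $k$. They satisfy
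\begin{equation}\label{eq:block}
 F^{(l)}=\Gamma\,T_\ell(f_1,\dots,f_j),\qquad\text{and}\qquad
 \|F\|_\infty\lesssim|\Gamma|\prod\|f_i\|_1\quad\text{if }l\ge1 .
\end{equation}
We take $M$ larger than all the numbers $l$ that occur. Blocks with $j=0$ are polynomials of degree less than $l$, so they do not contribute to $\Omega_r$.

\begin{theorem}\label{thm:upper}
If {\rm(A)--(C)} hold with $N=k\ge2$, then $\|\Phi_k(\si)\|_Y\lesssim\|\si\|_X^k$.
\end{theorem}

\begin{proof}
Let $\|\si\|_X=1$.

\textbf{Step 1: reductions.} If $\al=p=1$ and $a>1$, then (A) gives $\be<\kappa_k=\tau_k$, and we may replace $\al$ by a slightly smaller number. In all other cases with $\al\ge1$ it suffices to estimate $\Phi_k$ in $B^{\al+k-1}_{p,a}$, because by (A) this space is embedded in $Y$. So there we take $r=p$.

Let $\al<1$. If $r<p$, replace $r$ by $p$. This does not affect (A) and (B). Condition (C) is then void, since $p>1$ and $\al=\frac1p-\frac12$ imply $\be\le k\al<\frac k2-\frac1{p'}$. If $1/r'>k/p'$, define $\rho$ by $1/\rho'=k/p'$ and replace $(r,\be)$ by $(\rho,\be+1/\rho-1/r)$. This preserves (A)--(C). In both cases the new space is embedded in the old one. We may thus assume that
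\begin{equation}\label{eq:range}
 1/p'\le1/r'\le k/p' .
\end{equation}
The splitting \eqref{eq:split} with $\nu=0$ gives $\|\Phi_k\|_r\lesssim1$: use \eqref{eq:block} for $l\ge1$ and Lemma~\ref{lem:T}(a) for $l=0$. It remains to estimate the moduli of smoothness of the blocks with $j\ge1$.

\textbf{Step 2: $\al>1$.} Take $u=0$ and $w=\si$. Then $l\ge k$ in every nonzero block, and $|\Gamma|\lesssim1$. Each $f_i$ is a power of $x$ times $\si^d\si'=(\si^{d+1})'/(d+1)$. Since $X$ is an algebra, the $f_i$ are bounded in $B_{p,a}^{\al-1}$.

Decompose all $f_i$ as in \eqref{eq:LP}, with a common sequence $(c_\mu)$. Let $T_\mu$ be the sum of those $T_\ell(f_{1,\mu_1},\dots,f_{j,\mu_j})$ for which $\max\mu_i=\mu$. By Lemma~\ref{lem:T}(c),
\[
 \|T_\mu\|_{M,2^{-\mu}}\lesssim\sum_{\max\mu_i=\mu}\ \prod_i2^{-\mu_i(\al-1)}c_{\mu_i}\lesssim2^{-\mu(\al-1)}c_\mu .
\]
By \eqref{eq:conv}, $F^{(l)}$ is bounded in $B_{p,a}^{\al-1}$. Hence $F$ is bounded in $B_{p,a}^{\al+k-1}$.

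\textbf{Step 3: $\al=1$, and $p>1$ or $a=1$.} From now on we estimate the modulus at $h=2^{-\nu}$ by means of the splitting \eqref{eq:split} for the same $\nu$, and $(c_\mu)$ is the sequence attached to $\si$ in \eqref{eq:LP}. In the present case $\|u\|_\infty+\|w\|_\infty\lesssim1$, so that
\[
 \|u\|_p+\|u^2\|_p+\|U\|_{W_p^1}\lesssim hc_\nu .
\]
We show that $\Omega_p(F,h)\lesssim h^kc_\nu$. Apply \eqref{eq:mod} and Lemma~\ref{lem:T}(a), and attach one of the $l$ powers of $h$ to each factor other than $u$. Apart from $w'$, a factor of degree $d$ then contributes $O(h^d)$, and even $O(h^dc_\nu)$ if it is primary. This settles the blocks without $w'$.

In a block containing $w'$, replace every $w'$ by $\sum_{\mu\le\nu}\si_\mu'$ and multiply out. Note that $\|\si_\mu'\|_p\lesssim1$. Let $F_*$ be one of the summands, and let $\mu$ be the smallest index in it. Apply Lemma~\ref{lem:T}(b) to a function $f_i$ containing $\si_\mu'$, and use \eqref{eq:mod} with $l+1$ derivatives. As $\|\si_\mu''\|_p\lesssim2^\mu c_\mu$ and $\|\si_\mu'\|_\infty\lesssim2^{\mu/p}c_\mu$, we get
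\[
 \Omega_p(F_*,h)\lesssim h^{k+1}\bigl(2^\mu+2^{\mu/p}\|w'\|_p\bigr)c_\mu\lesssim h^k2^{\vartheta(\mu-\nu)}c_\mu .
\]
Here $\vartheta=1$ if $a=1$, since then $\|w'\|_p\lesssim1$. Otherwise $\|w'\|_p\lesssim\nu+1$, and any $\vartheta\in(1/p,1)$ will do. At most $(\nu-\mu+1)^k$ summands share the same $\mu$. Summing, with $\eps<\vartheta$ in \eqref{eq:LP}, we obtain the claim.

\textbf{Step 4: $\al<1$.} Put $\vartheta:=\min\{1,2/p'\}$. Let $d_\nu:=1$ if $\al=\frac1p-\frac12$, and $d_\nu:=c_\nu^2$ otherwise. From \eqref{eq:LP} with small $\eps$, and from $\|u\|_2\lesssim1$, we obtain
\begin{gather*}
 \|u\|_p+h\|w'\|_p\lesssim h^\al c_\nu,\qquad
 h\|U\|_\infty\le h\|u^2\|_1\lesssim h^{2\al+\vartheta}d_\nu,\\
 h\|w\|_\infty\lesssim
 \begin{cases}
 h^{\al+1/p'}c_\nu&\text{if }\al<1/p,\\
 h&\text{if }\al>1/p,\text{ or }\al=1/p\text{ and }a=1,\\
 h(\nu+1)&\text{if }\al=1/p.
 \end{cases}
\end{gather*}
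Suppose that a block $F$ contains $n_1$ factors $u$ or $w'$ and $n_2$ factors $u^2$ or $U$. Put $n:=n_1+2n_2$. Then $1\le n\le k$, and there are $k-n$ factors $w$.

Define $\rho$ by $1/\rho'=\min\{1/r',n_1/p'\}$. If $l=0$, then $n_1=k$, and $\rho=r$ by \eqref{eq:range}. So \eqref{eq:mod} is applicable in all cases. In Lemma~\ref{lem:T}(a) we measure $u$ and $w'$ in $L_p$, $u^2$ in $L_1$, and the secondary factors in $L_\infty$. This gives
\begin{equation}\label{eq:key}
\begin{aligned}
 \Omega_r(F,h)&\lesssim h^{n\al+n_2\vartheta-(1/r'-n_1/p')_+}\,c_\nu^{n_1}d_\nu^{n_2}\bigl(h\|w\|_\infty\bigr)^{k-n}\\
 &\le h^{\tau_n}c_\nu^{n_1}d_\nu^{n_2}\bigl(h\|w\|_\infty\bigr)^{k-n}.
\end{aligned}
\end{equation}
The second inequality holds because
\[
 (1/r'-n_1/p')_+-(1/r'-n/p')_+\le\min\{1,2n_2/p'\}\le n_2\vartheta .
\]
We have to check that $2^{\nu\be}\Omega_r(F,2^{-\nu})$ is bounded in $\ell_b$. There are three cases.

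\emph{The case $\al\ge1/p$.} The bound \eqref{eq:key} is $h^{e(n)}c_\nu^n$ with $e(n):=\tau_n+k-n$. If $\al=1/p$ and $a>1$, there is an extra factor $(\nu+1)^{k-n}$. The function $e$ is concave, $e(1)=\kappa_k$ and $e(k)=\tau_k$. If $\be<\kappa_k$, then $e(n)>\be$ for $n<k$, and $n=k$ is covered by (B). If $\be=\kappa_k$, then $e(n)\ge\be$ for all $n$. By (A), the extra factor is then absent and $b\ge a$.

\emph{The case $\frac1p-\frac12<\al<\frac1p$.} Since $\tau_n+(k-n)(\al+1/p')\ge\tau_k$, we have $\Omega_r(F,h)\lesssim h^{\tau_k}c_\nu^k$, and (B) applies.

\emph{The case $\al=\frac1p-\frac12$.} Now $\vartheta=2/p'$, and the first line of \eqref{eq:key} gives
\[
 \Omega_r(F,h)\lesssim h^{k\al+\min\{(k-n_1)/p',\ k/p'-1/r'\}}\,c_\nu^{k-2n_2}.
\]
Here $k\al=\tau_k$ by \eqref{eq:range}. For $n_2=0$ we use (B). If $n_2\ge1$ and $1/r'<k/p'$, the exponent of $h$ exceeds $\be$. If $1/r'=k/p'$, it equals $\tau_k=\frac k2-\frac1{r'}$. The sequence $(c_\nu^{k-2n_2})$ is bounded, and it is bounded in $\ell_a$ when $k$ is odd. So (C) completes the proof.
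\end{proof}

\section{Necessity of conditions (A)--(C)}\label{sec:lower}

In this section $h$ runs through small numbers of the form $2^{-\nu}$. For $\psi\in C_0^\infty(\mathbb R)$ we have
\[
 \|\psi e^{\ri x/h}\|_{M,h}\lesssim1,\qquad\|\psi((x-x_1)/h)\|_{M,h}\lesssim h^{1/p}.
\]
We also need two lower bounds. Let $Q$ be continuous near $x_1\in(0,1)$, with $Q(x_1)\ne0$. Let $\Psi$ be locally bounded, vanish on a half-line, and not vanish almost everywhere. If the stated equalities hold in a fixed neighbourhood of $x_1$, then
\begin{equation}\label{eq:low}
\begin{aligned}
 F=Qe^{\ri x/h}&\ \Longrightarrow\ \Omega_r(F,h)\gtrsim1,\\
 F=Q\,\Psi((x-x_1)/h)&\ \Longrightarrow\ \Omega_r(F,h)\gtrsim h^{1/r}.
\end{aligned}
\end{equation}
To see this, take the $M$-th difference with step $h$, and note that $(e^{\ri}-1)^M\ne0$ and $\Delta_1^M\Psi\ne0$.

\begin{lemma}\label{lem:test}
Let $P$ be a homogeneous polynomial of degree $d\ge1$ on a subspace $X_0\subset X$, with $\|Pf\|_Y\lesssim\|f\|_X^d$. Suppose that there are $f_h\in X_0$ with $\|f_h\|_{M,h}\lesssim h^\al$ and $\Omega_r(Pf_h,h)\gtrsim h^\gamma$. Then $\be\le\gamma$, and $b\ge a/d$ if $\be=\gamma$.
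\end{lemma}

\begin{proof}
By \eqref{eq:conv} the $f_h$ are bounded in $X$, whence $\be\le\gamma$. Let $\be=\gamma$. Take distinct $h_1,\dots,h_n$ and put $f:=\sum\epsilon_if_{h_i}$, where the $\epsilon_i$ are independent and uniformly distributed on the unit circle. Then $\|f\|_X\lesssim n^{1/a}$ by \eqref{eq:conv}. Since $Pf_{h_i}=\mathbb E(\epsilon_i^{-d}Pf)$, we have $\mathbb E\,\Omega_r(Pf,h_i)\gtrsim h_i^\be$. By Minkowski's inequality,
\[
 n^{1/b}\lesssim\mathbb E\|Pf\|_Y\lesssim n^{d/a}
\]
for all $n$, so that $b\ge a/d$.
\end{proof}

\begin{theorem}\label{thm:lower}
If $N\ge2$ and $\|\Phi_N(\si)\|_Y\lesssim\|\si\|_X^N$ on $X$, then {\rm(A)--(C)} hold.
\end{theorem}

\begin{proof}
By polarisation, the derivative of $\Phi_N$ satisfies
\begin{equation}\label{eq:der}
 \|\Phi_N'(\si)f\|_Y\lesssim\|\si\|_X^{N-1}\|f\|_X .
\end{equation}
Fix $\delta:=1/(N+1)$ and a function $\psi\in C_0^\infty(0,1)$ with $\int\psi^2=-1$. Note that the polynomials $Q_k$ have no zeros in $(0,1)$.

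\textbf{Step 1: condition (B).} Let $I:=(\delta-\delta/N,\delta)$, $x_1\in I$ and $0\ne\varphi\in C_0^\infty(I)$. Consider the two families
\[
 Rf_h=h^\al\varphi e^{\ri x/h},\qquad Rf_h=h^{\al-1/p}\psi((x-x_1)/h).
\]
Their $N$-th convolution powers are
\[
 h^{N\al}\varphi^{*N}e^{\ri x/h},\qquad h^{N\al+N/p'-1}\psi^{*N}((x-Nx_1)/h),
\]
and are supported in $((N-1)\delta,N\delta)$. By Lemma~\ref{lem:edge} and \eqref{eq:low}, Lemma~\ref{lem:test} applies to $P=\Phi_N$ with $\gamma=N\al$ and with $\gamma=N\al+N/p'-1/r'$. The smaller of these numbers is $\tau_N$, and (B) follows.

\textbf{Step 2: condition (A).} Let $w\in C_0^\infty(0,1)$ equal $1$ near $\frac12$, and let $f\in C_0^\infty(0,1)$. To compute $Pf:=\Phi_N'(w)f$, use the splitting with this $w$ and $u=f$, and keep the terms that are linear in $u$.

Disregard for the moment all monomials that contain $w'$ or are at least quadratic in $u$. Their span is preserved by $z\mapsto-z$, by $d/dz$ and by multiplication by monomials. Since $w(0)=w(1)=0$, what is left of \eqref{eq:v} is
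\[
 m=1+\int_0^1f(x)e^{-z(1-x)+2w(x)/z}\,dx,
\]
and what is left of \eqref{eq:Lagr} is $\wh Z_N(\la)=m_N(\la)-m_N(-\la)$. The measures $\mathfrak m$ of these two terms are supported in $[0,1]$ and $[-1,0]$. Among all their shifts by even integers, only the first measure itself meets $(0,1)$. Hence $Pf=F_0+F_1$, where
\[
 F_0^{(N-1)}=\frac{2^{N-1}}{(N-1)!}\,R(w^{N-1}f)
\]
and $F_1$ is a combination of blocks that are linear in $f$ and contain a primary factor $w'$. These blocks have $l\ge N-1$. Apply Lemma~\ref{lem:T}(b), with $r$ in place of $p$, to a function $f_i$ containing $w'$. Together with \eqref{eq:mod} this gives
\[
 \Omega_r(F_1,h)\le C_wh^N\|f\|_r .
\]

Take $0\ne\varphi\in C_0^\infty(0,1)$ supported where $Rw=1$, and consider the families
\[
 Rf_h=h^{\al+N-1}\frac{d^{N-1}}{dx^{N-1}}\bigl(\varphi e^{\ri x/h}\bigr),\qquad
 Rf_h=h^{\al+N-1-1/p}\frac{d^{N-1}}{dx^{N-1}}\psi\Bigl(\frac{x-1/2}h\Bigr).
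\]
Up to a polynomial of degree less than $N-1$, $F_0$ is obtained by omitting the derivative and multiplying by $2^{N-1}/(N-1)!$. So \eqref{eq:low} gives $\Omega_r(F_0,h)\gtrsim h^\gamma$, with $\gamma=\al+N-1$ and $\gamma=\al+N-1-1/p+1/r$ respectively. In both cases $\Omega_r(F_1,h)=O(h^{\gamma+1})$. Lemma~\ref{lem:test} with $d=1$ yields the first two assertions of (A).

Suppose now that $\al=1/p$ and $\be=\kappa_N$. If $r<p$, then $p>1$ and $\be=N-1+1/p>N\al$, contrary to (B). So $r\ge p$, and $\be$ is the exponent $\gamma$ of the second family. Neither this family nor the lower bound for its $F_0$ depends on $w$. Letting $h\to0$ in \eqref{eq:der}, we find that $\|w\|_X\ge c>0$ for all admissible $w$.

Take $\chi\in C_0^\infty(-1,1)$ equal to $1$ near $0$, and put
\[
 w(x):=\frac1n\sum_{\mu=1}^n\chi\bigl(2^\mu(x-\tfrac12)\bigr).
\]
Then $\|w\|_X\lesssim n^{1/a-1}$ by \eqref{eq:conv}. Therefore $a=1$.

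\textbf{Step 3: condition (C).} Let $\al=\frac1p-\frac12$ and $\be=\frac N2-\frac1{r'}$. Put $x_0:=1-\delta$, and let $H$ be the indicator function of $[x_0,1]$. The functions $u_h:=h^{-1/2}\psi((x-x_0)/h)$ are bounded in $X$. We claim that, for $f\in C_0^\infty(x_0,1)$,
\begin{equation}\label{eq:conc}
 m(\la;tu_h+sf)\to m(\la;t^2H+sf)\qquad(h\to0)
\end{equation}
locally uniformly in $(\la,t,s)$.

Indeed, on $[x_0,x_0+h]$ the matrix in \eqref{eq:sys} differs from
$\bigl(\begin{smallmatrix}0&0\\-t^2u_h^2&0\end{smallmatrix}\bigr)$
by $o(1)$ in $L_1$, and the latter matrix is bounded in $L_1$. The transfer matrix over this interval thus tends to
$\bigl(\begin{smallmatrix}1&0\\t^2&1\end{smallmatrix}\bigr)$.
For $\si=t^2H+sf$, the pair $(y,y'-sfy)$ solves the system corresponding to $sf$ on both sides of $x_0$, and at $x_0$ it is multiplied by the same matrix. This proves \eqref{eq:conc}.

Now compare the Taylor coefficients in $(t,s)$ by means of \eqref{eq:Lagr}. In the sense of convergence of all sine coefficients,
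\[
 \Phi_{2k}(u_h)\to\Phi_k(H),\qquad\Phi_{2k-1}'(u_h)f\to\Phi_k'(H)f .
\]
Closed balls of $Y$ are compact in $L_r$, so bounds in $Y$ pass to these limits.

If $N=2k$, we conclude that $\Phi_k(H)\in Y$. By Lemma~\ref{lem:edge}, near $x=k\delta$ this function equals $Q_k(x)(k\delta-x)^{k-1}/(k-1)!$ for $x<k\delta$ and vanishes for $x>k\delta$. So \eqref{eq:low} gives $\Omega_r(\Phi_k(H),h)\gtrsim h^{k-1+1/r}=h^\be$ for all small $h$. This forces $b=\infty$.

If $N=2k-1$, then $P:=\Phi_k'(H)$ satisfies $\|Pf\|_Y\lesssim\|f\|_X$ on $C_0^\infty(x_0,1)$. On the interval $((k-1)\delta,1)$ we have $Pf=kQ_k\cdot\bigl((RH)^{*(k-1)}*Rf\bigr)$. Choose
\[
 Rf_h=h^{k-3/2}\frac{d^{k-1}}{dx^{k-1}}\psi\Bigl(\frac{x-\delta/2}h\Bigr).
\]
Then $\|f_h\|_{M,h}\lesssim h^\al$, and on that interval
\[
 Pf_h=(-1)^{k-1}k\,h^{k-3/2}Q_k(x)\,\psi\Bigl(\frac{x-(k-\frac12)\delta}h\Bigr).
\]
Lemma~\ref{lem:test} with $d=1$ and $\gamma=k-\frac32+\frac1r=\be$ gives $b\ge a$.
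\end{proof}

\section{Proof of Theorems~\ref{thm:sob}, \ref{thm:main} and~\ref{thm:int}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The numbers $\be_k:=\min\{\kappa_k,\tau_k\}$ increase strictly with $k$. If $\al=\frac1p-\frac12$, then $\tau_k\le\frac k2-\frac1{r'}$. Hence (A)--(C) hold with $N=k$ whenever $\be<\be_k$.

Suppose that (A)--(C) hold for $N$. Then they hold for all $k\ge N$. Write
\[
 \om_N=\Phi_N+\dots+\Phi_{N'-1}+\om_{N'}
\]
with $N'$ large. Theorem~\ref{thm:upper} and Proposition~\ref{pro:tail} show that $\om_N$ maps bounded subsets of $X$ to bounded subsets of $Y$.

Suppose that one of the conditions fails. Then $\be\ge\be_N$. If $\be>\be_N$, we may decrease $\be$, which enlarges $Y$, so that $\be_N<\be<\be_{N+1}$. In either case the conditions still fail for $N$, while $\om_{N+1}$ maps $X$ into $Y$. Thus $\om_N(\si)\in Y$ if and only if $\Phi_N(\si)\in Y$.

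Let $X_{\mathbb R}$ be the Banach space of real-valued elements of $X$. The sets
\[
 \{\si\in X_{\mathbb R}:\|\Phi_N(\si)\|_Y\le n\},\qquad n\in\mathbb N,
\]
are closed, by continuity of $\Phi_N$ in $L_2$ and Fatou's lemma. Assume that one of them has an interior point $\si_0$. The symmetric $N$-linear form of $\Phi_N$ equals
\[
 \frac1{2^NN!}\sum_{\epsilon_i=\pm1}\epsilon_1\cdots\epsilon_N\,\Phi_N\Bigl(\si_0+\sum_i\epsilon_if_i\Bigr).
\]
So it is bounded into $Y$ on $X_{\mathbb R}$, and hence on $X$. This contradicts Theorem~\ref{thm:lower}. All these sets are therefore nowhere dense, and by Baire's theorem they do not cover $X_{\mathbb R}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sob}]
For $\al>0$ apply Theorem~\ref{thm:main} with $p=r=a=b=2$. Then $\kappa_N=\al+N-1$ and $\tau_N=N\al$, and (C) is void. For $\al=\frac12$ we have $\tau_N<\kappa_N$. So the conditions reduce to $\be\le\gamma_N$. For $\al=0$ the inclusion $\om_N\in L_2$ holds by definition. It is sharp because $W_2^\al\subset L_2$ and $\gamma_N\to0$ as $\al\to0$.
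\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
In both cases $\si\in B^1_{1,\infty}$. By Proposition~\ref{pro:tail} it suffices to treat the $\Phi_k$ with $k\ge N$. For $\si\in W_p^d$ take $u=0$ and $w=\si$. Then $l\ge k$ and $f_i\in W_p^{d-1}$. Lemma~\ref{lem:T}(c) with $h=1$ and \eqref{eq:block} give
\[
 \|\Phi_k(\si)\|_{W_p^{d+k-1}}\lesssim\|\si\|_{W_p^d}^k .
\]
A function $\si$ of bounded variation is the $L_2$-limit of a sequence bounded in $W_1^1$. So $\Phi_k(\si)$ is the $L_2$-limit of a sequence bounded in $W_1^k$, and its $k$-th derivative is a finite measure.
\end{proof}

\begin{remark}\label{rem:poly}
Let $P:X\to L_2$ be any polynomial of degree less than $N$ such that $\om_1-P$ maps $X$ into $Y$. Then (A)--(C) hold. Indeed, if they fail, we may again assume that $\om_{N+1}$ maps $X$ into $Y$. The $N$-th difference of $t\mapsto(\om_1-P)(t\si)$ over $t=0,1,\dots,N$ is then equal to $N!\,\Phi_N(\si)$ modulo $Y$. Hence $\om_N(\si)\in Y$ for every $\si\in X$, contrary to Theorem~\ref{thm:main}.
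\end{remark}

\section{Application to the recovery of singularities}\label{sec:appl}

In \cite[Section~7]{HM} the function
\[
 \si^*(x):=2\sum_{n\ge1}(-1)^{n+1}\Bigl(\xi_n-\frac{\pi n}2\Bigr)\sin\pi nx
\]
is used to read the singularities of the potential from the two spectra. It is shown there that if $q$ is a measure, then $\si^*$ and $\si$ have the same jumps. Our results give more.

\begin{proposition}
{\rm(a)} If $\si\in W_2^\al$ with $0<\al<\frac12$, then $\si^*-\si$ is H\"older continuous with exponent $2\al$. This exponent is best possible.

{\rm(b)} If $q$ is a finite measure on $(0,1)$, then $(\si^*)'-q$ is a function of bounded variation. In particular, $(\si^*)'$ is a measure with the same discrete and singular continuous parts as $q$.
\end{proposition}

\begin{proof}
We have $\si^*-\si=R\om_2$. For (a), use Theorem~\ref{thm:main} with $N=p=a=2$ and $r=b=\infty$, where $\tau_2=2\al<\al+\frac12=\kappa_2$. Part (b) is Theorem~\ref{thm:int} with $N=2$.
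\end{proof}

\appendix
\section{Besov spaces on an interval}\label{sec:app}

The following facts are standard; see \cite[Chapter~2]{DL} and \cite[Chapters~2 and~3]{Tr}. Put $\Delta_sF(x):=F(x+s)-F(x)$ and
\[
 \Omega_r(F,h):=\sup_{0<s\le\min\{h,1/M\}}\|\Delta_s^MF\|_{L_r(0,1-Ms)} .
\]
For $0<\be<M$ the space $B^\be_{r,b}$ is defined by the norm
\[
 \|F\|_r+\bigl\|\bigl(2^{\nu\be}\Omega_r(F,2^{-\nu})\bigr)_{\nu\ge0}\bigr\|_{\ell_b},
\]
and different $M>\be$ give equivalent norms. We have $B^\be_{2,2}=W_2^\be$, and $B^\be_{\infty,\infty}$ is the H\"older--Zygmund class.

The space $B^\be_{r,b}$ grows when $r$ decreases or $b$ increases. It also grows when $\be$ decreases, whatever the change in $b$. For $\rho\le r$ we have $B^{\be+1/\rho-1/r}_{\rho,b}\subset B^\be_{r,b}$. Closed balls of $B^\be_{r,b}$ are compact in $L_r$. The norm of $B^{\be+l}_{r,b}$ is equivalent to $\|F\|_r+\|F^{(l)}\|_{B^\be_{r,b}}$. For $\be>1/r$ the space $B^\be_{r,b}$ is an algebra embedded in $C[0,1]$.

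Extension to the line, the Littlewood--Paley decomposition and Bernstein's inequality represent every $f\in B^\al_{p,a}$ as $f=\sum_{\mu\ge0}f_\mu$, with smooth $f_\mu$ such that
\begin{equation}\label{eq:LP}
\begin{gathered}
 \|f_\mu^{(l)}\|_\rho\lesssim2^{\mu(l-\al+1/p-1/\rho)}c_\mu\qquad(0\le l\le M,\ \rho\ge p),\\
 \|(c_\mu)\|_{\ell_a}\lesssim\|f\|_{B^\al_{p,a}},\qquad c_\mu\le2^{\eps|\mu-\nu|}c_\nu .
\end{gathered}
\end{equation}
Here $\eps>0$ may be fixed arbitrarily. The last property is obtained by replacing $c_\nu$ with $\sum_\mu2^{-\eps|\mu-\nu|}c_\mu$. Conversely, for $0<\al<M$ and any nonnegative sequence $(c_\mu)\in\ell_a$,
\begin{equation}\label{eq:conv}
 \|f_\mu\|_{M,2^{-\mu}}\le2^{-\mu\al}c_\mu\ \text{ for all }\mu
 \quad\Longrightarrow\quad
 \Bigl\|\sum_\mu f_\mu\Bigr\|_{B^\al_{p,a}}\lesssim\|(c_\mu)\|_{\ell_a}.
\end{equation}

Finally, if $1\le l\le M$ and $\rho\le r$, or if $l=0$ and $\rho=r$, then
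\begin{equation}\label{eq:mod}
 \Omega_r(F,h)\lesssim h^{l-1/\rho+1/r}\|F^{(l)}\|_\rho .
\end{equation}
This follows from Young's inequality, since $\Delta_s^lF$ is the convolution of $F^{(l)}$ with the $l$-th convolution power of the indicator function of $[-s,0]$.

\begin{thebibliography}{99}

\bibitem{BM} I.~Belti\c t\u a and A.~Melin, \emph{Local smoothing for the backscattering transform}, Comm. Partial Differential Equations \textbf{34} (2009); arXiv:0712.3865.

\bibitem{DL} R.~A.~DeVore and G.~G.~Lorentz, \emph{Constructive Approximation}, Springer, Berlin, 1993.

\bibitem{GR} A.~Gomilko and {\L}.~Rzepnicki, \emph{On asymptotic behaviour of solutions of the Dirac system and applications to the Sturm--Liouville problem with a singular potential}, J. Spectr. Theory \textbf{10} (2020); arXiv:1808.09272.

\bibitem{HM} R.~O.~Hryniv and Ya.~V.~Mykytyuk, \emph{Eigenvalue asymptotics for Sturm--Liouville operators with singular potentials}, J. Funct. Anal. \textbf{238} (2006), 27--57; arXiv:math/0407252.

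\bibitem{KM} T.~Kappeler and C.~M\"ohr, \emph{Estimates for periodic and Dirichlet eigenvalues of the Schr\"odinger operator with singular potentials}, J. Funct. Anal. \textbf{186} (2001), 62--91.

\bibitem{Ma} V.~A.~Marchenko, \emph{Sturm--Liouville Operators and Applications}, Birkh\"auser, Basel, 1986.

\bibitem{Me} C.~J.~Mero\~no, \emph{Recovery of the singularities of a potential from backscattering data in general dimension}, arXiv:1709.00748.

\bibitem{SS0} A.~M.~Savchuk and A.~A.~Shkalikov, \emph{Sturm--Liouville operators with singular potentials}, Math. Notes \textbf{66} (1999), 741--753.

\bibitem{SS1} A.~M.~Savchuk and A.~A.~Shkalikov, \emph{Sturm--Liouville operators with distribution potentials}, Trans. Moscow Math. Soc. \textbf{64} (2003), 143--192; arXiv:math/0301077.

\bibitem{SS2} A.~M.~Savchuk and A.~A.~Shkalikov, \emph{On the eigenvalues of the Sturm--Liouville operator with potentials from Sobolev spaces}, Mat. Zametki \textbf{80} (2006), 864--884; arXiv:math/0609213.

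\bibitem{Tr} H.~Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, Basel, 1983.

\bibitem{VS} V.~A.~Vinokurov and V.~A.~Sadovnichii, \emph{Asymptotics of any order for the eigenvalues and eigenfunctions of the Sturm--Liouville boundary-value problem on a segment with a summable potential}, Izv. Math. \textbf{64} (2000), 695--754.

\end{thebibliography}

\end{document}
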